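# The Complexity of Covering by Arithmetic Progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of writing a given set of $n$ integers as a union of $k$ arithmetic progressions. Bliznets, Nederlof and Szilágyi solved it in time $2^{O(k^2)}\operatorname{poly}(n)$. We show that their algorithm is optimal: under the Exponential Time Hypothesis, time $2^{o(k^2)}\operatorname{poly}(n)$ is impossible. The answer changes for periodic sets that are to be covered by residue classes. Here we give an algorithm whose dependence on $k$ is $2^{O(k^{3/2}\sqrt{\log k})}$, and prove under the same hypothesis that its exponent is optimal up to logarithmic factors. The algorithm rests on a structure theorem for systems of $k$ non-congruences with arbitrary moduli. Their solutions lie in $2^{O(\sqrt{k\log k})}$ residue classes, and within each of these classes consecutive solutions are $2^{O(\sqrt{k\log k})}$ steps apart.

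## 1 Background and overview of the results

A union of arithmetic progressions is one of the simplest ways to describe a set of integers succinctly. In 1990, Heath [8] proved that finding a shortest such description is NP-hard. Bliznets, Nederlof and Szilágyi [2] later showed that the problem is fixed-parameter tractable in the number $k$ of progressions, with a running time exponential in $k^2$. This left open whether the quadratic exponent is necessary. To our knowledge, even an exponent linear in $k$ had not been excluded. In this paper we settle the question, and we determine the exponent for periodic sets up to logarithmic factors.

We write $[a,b]$ for $\{a,a+1,\dots,b\}$ and $\mathbb Z_m$ for $\mathbb Z/m\mathbb Z$. A *progression* with *step* $d\ge1$ is a finite set $\{a,a+d,\dots,a+\ell d\}$ with $\ell\ge 0$. A *residue class* is a set $a+d\mathbb Z$, which we also view as a subset of $\mathbb Z_m$ when $d\mid m$. The two problems are the following.

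- **Cover by Arithmetic Progressions (CAP).** Given $k$ and a set $X$ of $n$ integers, is $X$ a union of at most $k$ progressions?
- **Cover by Residue Classes (CRC).** Given $k$, $m$ and a set $X\subseteq\mathbb Z_m$ of $n$ elements, is $X$ a union of at most $k$ residue classes?

In both problems, $X$ is given as a list. Our lower bounds assume the Exponential Time Hypothesis (ETH): for some $c>0$, no deterministic algorithm decides 3-SAT on $v$ variables in time $O(2^{cv})$. The main result matches the upper bound of [2].

**Theorem 1.** *Assuming ETH, CAP cannot be solved in time $2^{o(k^2)}n^{O(1)}$, even when $X\subseteq[0,2n]$.*

The periodic problem has a smaller exponent.

**Theorem 2.** *CRC can be solved in deterministic time $2^{O(k^{3/2}\sqrt{\log k})}(n+\log m)^{O(1)}$. Assuming ETH, it cannot be solved in time $2^{o(k^{3/2}/\log^{5/2}k)}m^{O(1)}$.*

### 1.1 The quadratic lower bound at a glance

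To prove Theorem 1 we encode a formula with $v$ variables using $O(\sqrt v)$ progressions. Some of these must therefore store about $\sqrt v$ bits each. A progression stores a bit by either keeping or omitting a prime factor of its step.

The set $X$ is a long interval with $O(\sqrt v)$ interruptions, each containing only a few points of $X$. Every uninterrupted stretch uses up one progression and imposes no condition on the others. The Chinese remainder theorem (CRT) lets us place an interruption so that a progression hits it exactly when its step omits certain primes. A point of $X$ inside an interruption requires some progression to hit it, and a missing point forbids this. One interruption can thus enforce about $\sqrt v$ constraints at once.

The difficulty is the size of $X$. One prime per bit would give $n=2^{\Theta(v\log v)}$, which is too large to yield a lower bound. Progressions must therefore share their primes. We arrange the formula so that $O(v^{7/8})$ primes suffice. The full proof is in Section 3.

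### 1.2 The solutions of $k$ non-congruences

Let $U$ be the set of integers lying outside $k$ given residue classes. Crittenden and Vanden Eynden [4] proved that $U$, if non-empty, meets every interval of $2^k$ integers; see [1] for a short proof. Their theorem is a main tool in [2], and the bound $2^k$ is attained when $U=2^k\mathbb Z$. However, only a few subgroups of $\mathbb Z$ can be isolated so cheaply. Define

$$f\Big(\prod_p p^{e_p}\Big):=\sum_p e_p(p-1),\qquad \mathcal D_k:=\{D\ge 1: f(D)\le k\}.$$

The next theorem shows that these subgroups account for all long gaps.

**Theorem 3.** *For $k\ge2$ there are integers $R,J=2^{O(\sqrt{k\log k})}$, depending only on $k$, such that $|\mathcal D_k|\le R$ and the following holds. Let $U$ be the complement in $\mathbb Z$ of a union of at most $k$ residue classes. Then $U$ is contained in a union of at most $R$ classes $a+D\mathbb Z$ with $D\in\mathcal D_k$. In each of these classes, any $J$ consecutive members include an element of $U$.*

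**Proof sketch.** Fix $x\in U$, and enlarge each excluded class to a class modulo a prime power that still avoids $x$. Reductions of this kind are classical in the study of coverings [4, 11]. Forcing one more $p$-adic digit of a solution to agree with $x$ takes $p-1$ classes, so the forced digits define a modulus $D\in\mathcal D_k$. Inside $x+D\mathbb Z$ it remains to avoid classes with prime moduli.

For this last step we use Brun's pure sieve [3], with an error term that depends on the number of non-congruences and not on their moduli. Défossez, Haase, Mansutti and Pérez [6] use the sieve in this way in their Chinese remainder theorem with non-congruences. Their exponent is quadratic in the number of classes excluded per prime. That number can be $k$ here, so we prove a separate estimate in Section 2.

### 1.3 Covering a periodic set

Theorem 3 gives a branching algorithm for CRC. Among the first $kR+1$ uncovered points, some two lie in one class $a+d\mathbb Z$ of the desired cover at distance $dDt$, where $D\in\mathcal D_k$ and $t\le J$. This leaves only $2^{O(\sqrt{k\log k})}$ candidates for the next class.

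The lower bound comes from the same count. Excluding all non-zero residues modulo $\nu$ different primes takes about $\nu^2$ classes, ignoring logarithms. With $k$ classes we can therefore control about $\sqrt k$ primes, and each of $k$ further classes stores one bit per prime. Both bounds are proved in Section 4.

### 1.4 Conclusion and open questions

Under ETH, the best dependence on $k$ is $2^{\Theta(k^2)}$ for CAP and $2^{k^{3/2+o(1)}}$ for CRC. The two exponents in Theorem 2 differ by a factor $\log^3k$, and we do not close this gap. We also do not treat the variant of CAP in which the progressions must be disjoint, for which [2] gives time $2^{O(k^3)}\operatorname{poly}(n)$. Both of our reductions rely on overlaps.

## 2 A structure theorem for systems of non-congruences

We begin with prime moduli.

**Lemma 4.** *For $k\ge 2$ there is $J=2^{O(\sqrt{k\log k})}$ with the following property. Let $\Omega_p\subsetneq\mathbb Z_p$ be given for each prime $p$, with $\sum_p|\Omega_p|\le k$. Then any $J$ consecutive integers include some $t$ such that $t\bmod p\notin\Omega_p$ for all $p$.*

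*Proof.* Put $\omega_p:=|\Omega_p|$ and $z:=\sqrt{k\ln k}$, and ignore the primes with $\omega_p=0$. Call $p$ *heavy* if $p\le z$ or $\omega_p>p/2$, and *light* otherwise.

*Heavy primes.* The heavy primes above $z$ have sum less than $2k$, so there are at most $2k/z$ of them. The product $H$ of all heavy primes therefore satisfies
$$H\le 4^z(2k)^{2k/z}=2^{O(z)}.$$
By the CRT, some class $t_0+H\mathbb Z$ avoids $\Omega_p$ for every heavy $p$. Write $t=t_0+Hs$. Each light prime $p$ then excludes $\omega_p$ residues of $s$.

*Light primes.* For a set $I$ of light primes, put $\omega_I:=\prod_{p\in I}\omega_p$ and $\beta_I:=\prod_{p\in I}\omega_p/p$. Let $\lambda:=\sum_{p\text{ light}}\omega_p/p\le k/z$, and let $h$ be the least odd integer with $h\ge 10k/z$.

Consider $L$ consecutive values of $s$. By the CRT, the number of them excluded by every prime in $I$ differs from $L\beta_I$ by at most $\omega_I$. Moreover, $\sum_{|I|\le h}\omega_I\le (k+1)^h$. By the Bonferroni inequalities, the number of values excluded by no prime is at least
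$$L\sum_{|I|\le h}(-1)^{|I|}\beta_I-(k+1)^h .$$
The same inequalities, applied to independent events of probabilities $\omega_p/p$, give
$$\sum_{|I|\le h}(-1)^{|I|}\beta_I\ \ge\ \prod_{p\text{ light}}\Big(1-\frac{\omega_p}{p}\Big)-\sum_{|I|=h+1}\beta_I .$$
Since $1-x\ge4^{-x}$ for $0\le x\le\frac12$, the product is at least $4^{-\lambda}\ge2^{-h}$. The last sum is at most
$$\frac{\lambda^{h+1}}{(h+1)!}\le\Big(\frac{e\lambda}{h+1}\Big)^{h+1}\le 2^{-h-1}.$$
Thus $L:=2^{h+1}(k+1)^h+1=2^{O(z)}$ guarantees a surviving value. Any integer $J\ge 4^z(2k)^{2k/z}L$ has the required property. ∎

**Proof of Theorem 3.** Let the excluded classes be $A_i=a_i+m_i\mathbb Z$, and write $v_p$ for the $p$-adic valuation. Fix $x\in U$.

*The class assigned to $x$.* For each $i$, choose a prime $p$ with $v_p(a_i-x)<v_p(m_i)$. One exists because $x\notin A_i$. We say that $i$ has *prime* $p$, *level* $\ell:=v_p(a_i-x)$, and *digit* $(a_i-x)/p^\ell\bmod p$. The digit is non-zero, and every $y\in A_i$ satisfies $y\equiv a_i\pmod{p^{\ell+1}}$.

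For each prime $p$, let $e_p\ge 0$ be the least level at which the indices with prime $p$ have fewer than $p-1$ distinct digits. Put $D:=\prod_pp^{e_p}$. Every level below $e_p$ uses at least $p-1$ indices, so $D\in\mathcal D_k$. We assign to $x$ the class $x+D\mathbb Z$.

*Gaps in this class.* Suppose that $x+Dt\in A_i$, where $i$ has prime $p$ and level $\ell$. Then $v_p(Dt)=\ell$, so $\ell\ge e_p$. If $\ell=e_p$, then $t\bmod p$ is determined by the digit of $i$. If $\ell>e_p$, then $t\equiv0\pmod p$.

Let $\Omega_p$ be the set of residues of $t$ arising in these two ways. Then $|\Omega_p|\le(p-2)+1<p$, and each index contributes at most one residue. By Lemma 4, any $J$ consecutive values of $t$ include one with $x+Dt\in U$.

*Counting the classes.* Let $w$ be the largest number of distinct prime factors of a member of $\mathcal D_k$. The first $w$ primes have sum $\Omega(w^2\log w)$, so $w=O(\sqrt{k/\log k})$. A member of $\mathcal D_k$ is described by at most $w$ pairs $(p,e_p)$ with $p\le k+1$ and $1\le e_p\le k$. Hence $|\mathcal D_k|\le(k+1)^{2w}$.

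If $p\mid D$, some index $i$ has prime $p$ and level $e_p-1$, and so $x\equiv a_i\pmod{p^{e_p-1}}$. This leaves at most $kp\le(k+1)^2$ possibilities for $x\bmod p^{e_p}$. Each $D$ therefore occurs with at most $(k+1)^{2w}$ classes, and $R:=(k+1)^{4w}$ suffices. ∎

## 3 Covering by progressions requires a quadratic exponent

In this section we prove Theorem 1. Section 3.1 is used again in Section 4.

### 3.1 Sparse formulae and their partitions

A CNF formula is *sparse* if every clause has one, two or three literals on distinct variables, and every variable occurs twice positively and once negatively. ETH implies that satisfiability of sparse formulae with $v$ variables cannot be decided in time $2^{o(v)}$.

Indeed, by the sparsification lemma [9], ETH excludes time $2^{o(\ell)}$ for 3-CNF formulae with $\ell$ clauses. After the usual simplifications, each clause has distinct variables and each variable occurs at least twice. Following Tovey [12], replace a variable by one copy per occurrence and join the copies by a cycle of implications. Negating copies where necessary gives a sparse formula with $O(\ell)$ variables.

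The next lemma is a greedy colouring argument of the kind used for harmonious colourings [10] and in ETH reductions [5].

**Lemma 5.** *Let $\varphi$ be a sparse formula with $v$ variables, and let $g\ge1$ be an integer. In polynomial time one can partition the variables into at most $v/g+7$* groups *of size at most $g$, and the clauses into at most $9g$* batches, *with the following property. For every group and every batch, there is at most one occurrence of a variable of the group in a clause of the batch.*

*Proof.* A variable shares a clause with at most six others. Colour the variables greedily with seven colours, so that variables sharing a clause get different colours. Cut each colour class into groups of size $g$ and at most one smaller group.

Each group meets at most $3g$ clauses, so a clause shares a group with fewer than $9g$ other clauses. A second greedy colouring gives the batches. ∎

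### 3.2 Arranging the formula

Fix a sparse formula $\varphi$ with $v$ variables, where $v$ is sufficiently large. We call its variables and clauses *vertices*. Each occurrence has two *ends*, namely its variable and its clause.

Each vertex has one or two *forbidden sets* of occurrences, numbered starting from 1. The forbidden set of a clause consists of all its occurrences. Each of the two forbidden sets of a variable consists of its negative occurrence and one positive occurrence.

Let every vertex *claim* some of its occurrences. The claims are *valid* if every occurrence is claimed by at least one end, and no vertex claims the whole of one of its forbidden sets.

Valid claims exist exactly when $\varphi$ is satisfiable. Given a satisfying assignment, let the variables claim the true occurrences and the clauses the false ones. Conversely, given valid claims, the occurrences claimed by a variable all have the same sign, so we can make them true. Every clause has an occurrence that it does not claim, and that occurrence is then true.

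Apply Lemma 5 with $g=\lceil\sqrt v\rceil$, and put $s:=9g+7$. We call the non-empty groups and batches *players*. There are at most $s$ players of each kind. Each contains at most $s$ vertices, since different clauses of a batch meet different groups. Let $E(P)$ be the set of occurrences with an end in the player $P$. The other ends of these occurrences lie in pairwise different players.

The following lemma is what will allow the players to share primes.

**Lemma 6.** *In time $2^{O(s\log s)}$ one can compute an integer $W=O(s)$, distinct indices $i(P)\in[0,W-1]$ for the players, and a slot $h(u)\in[1,6s]$ for each vertex $u$, with the following properties.*

1. *For an occurrence $e$ joining a group $P$ and a batch $P'$, the difference $\delta(e):=i(P)-i(P')$ is positive.*
2. *Different vertices of the same player have different slots.*
3. *There are only $O(s^{7/4})$ distinct pairs $(\delta(e),h(u))$ with $u$ an end of $e$.*

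*Proof.* Put $t:=\lfloor s^{1/4}\rfloor$. Choose $\kappa(P)\in\mathbb Z_t$ uniformly and independently for all players. Give an occurrence joining a group $P$ and a batch $P'$ the label $\kappa(P)-\kappa(P')$. The *type* of a vertex with $r\le3$ occurrences is the tuple in $\mathbb Z_t^r$ of their labels, in a fixed order.

The occurrences in $E(P)$ lead to different players, so their labels are independent and uniform. Hence the number of vertices of $P$ with a given type in $\mathbb Z_t^r$ is a sum of independent indicators, with mean at most $s/t^r$. By the Chernoff bound, it exceeds $2s/t^r$ with probability at most
$$\exp\big(-s/(3t^r)\big)\le\exp(-s^{1/4}/3).$$
Similarly, a given value of $\kappa$ is taken by more than $4s/t$ players with probability at most $\exp(-s^{1/4}/3)$. There are $O(st^3)$ such events, so some choice of $\kappa$ avoids them all. We find one by trying the at most $t^{2s}$ choices.

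Reserve $\lfloor 2s/t^r\rfloor$ slots for each type in $\mathbb Z_t^r$. This uses at most $6s$ slots. Give each vertex a slot reserved for its type, so that (2) holds.

Put $W:=2t\lceil4s/t\rceil$. Choose distinct indices $i(P)\equiv\kappa(P)\pmod t$, below $W/2$ for batches and in $[W/2,W-1]$ for groups. This gives (1). Finally, $h(u)$ determines the type of $u$, and so leaves at most three values for $\delta(e)\bmod t$. The number of pairs in (3) is thus at most $18sW/t=O(s^{7/4})$. ∎

### 3.3 The instance

**Stations and primes.** We use three disjoint families of symbols, together called *stations*:

- an *anchor* for each $a\in[0,W]$;
- a *link* for each $\delta\in[1,W-1]$;
- a *test* for each $(h,j)\in[1,6s]\times\{1,2\}$.

Let $e\in E(P)$ have its end $u$ in $P$. Its *signature* $\sigma(P,e)$ consists of the link $\delta(e)$ and the tests $(h(u),j)$ such that $e$ lies in the $j$-th forbidden set of $u$. By Lemma 6, there are $O(s^{7/4})$ distinct signatures. For a station $\gamma$, put
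$$E(P,\gamma):=\{e\in E(P):\gamma\in\sigma(P,e)\}.$$
This set is empty for an anchor. For a link $\delta$ it has at most one element, because $P$ and $\delta$ determine the other player. For a test it is either empty or a forbidden set of a vertex of $P$, and every forbidden set arises in this way.

Let $c\le W$ be the number of players. Let $z$ be the number of stations plus $c$, and define
$$k:=c+z-1=O(\sqrt v).$$
Assign to the distinct signatures $\sigma$ the first primes larger than $k$, denoted $\pi_\sigma$, and let $M$ be their product. Write $\pi(P,e):=\pi_{\sigma(P,e)}$. For a fixed $P$ these primes are distinct, as the signatures contain different links.

By Bertrand's postulate there are distinct primes $\rho_1,\rho_2$ with $8WM<\rho_1,\rho_2\le32WM$. Put $\Lambda:=\rho_1\rho_2M$. Let $\rho(P)$ be $\rho_1$ for a batch and $\rho_2$ for a group, and let $\bar\rho(P)$ be the other of the two primes.

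**Positions.** The anchor $a$ has *centre* $Z_a:=a\Lambda$. For any other station $\gamma$, we prescribe the centre $Z_\gamma$ modulo $\Lambda$ by the CRT:

- $Z_\gamma\equiv0\pmod{\rho_1}$;
- $Z_\gamma\equiv M\delta\pmod{\rho_2}$ if $\gamma$ is the link $\delta$, and $Z_\gamma\equiv0\pmod{\rho_2}$ otherwise;
- $Z_\gamma\equiv1\pmod{\pi_\sigma}$ if $\gamma\in\sigma$, and $Z_\gamma\equiv0\pmod{\pi_\sigma}$ otherwise.

The centres of the anchors satisfy these congruences too. Each player $P$ also has a *terminal* $w_P$, prescribed modulo $\Lambda$ by:

- $w_P\equiv Mi(P)\pmod{\rho(P)}$ and $w_P\equiv-M\pmod{\bar\rho(P)}$;
- $w_P\equiv0$ modulo each $\pi(P,e)$ with $e\in E(P)$, and $w_P\equiv1$ modulo every other prime factor of $M$.

List the links and tests, followed by the terminals. Place the $\ell$-th item of this list, for $\ell=1,2,\dots$, in $[(W+2\ell)\Lambda,(W+2\ell+1)\Lambda-1]$. Any two centres or terminals are then at least $\Lambda$ apart.

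The *zone* of a station $\gamma$ is $[Z_\gamma-4WM,Z_\gamma+4WM]$, and the zone of a terminal is $[w_P-k,w_P+k]$. These $z$ zones are disjoint. The $z-1$ intervals between consecutive zones are the *blocks*. Each block has more than $k$ elements.

For a player $P$ and a station $\gamma$, define
$$y(P,\gamma):=\begin{cases}Z_\gamma+M(i(P)-\delta)&\text{if $P$ is a group and $\gamma$ is the link $\delta$,}\\ Z_\gamma+Mi(P)&\text{otherwise.}\end{cases}$$
Then $|y(P,\gamma)-Z_\gamma|<WM$ and $y(P,\gamma)\equiv Mi(P)\pmod{\rho(P)}$. Two different players have the same point at $\gamma$ exactly when $\gamma$ is a link $\delta$ and they are a group and a batch whose indices differ by $\delta$.

**The set $X$.** It consists of all blocks, all terminals, and all points $y(P,\gamma)$ except those for which $\gamma$ is a test and $E(P,\gamma)\neq\emptyset$.

For $T\subseteq E(P)$, the choice of $P$ to claim $T$ is represented by the residue class
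$$A(P,T):=Mi(P)+d(P,T)\,\mathbb Z,\qquad d(P,T):=\rho(P)\prod_{e\in E(P)\setminus T}\pi(P,e).$$

**Claim 7.** *The class $A(P,T)$ meets the zone of a station $\gamma$ in $\{y(P,\gamma)\}$ if $E(P,\gamma)\subseteq T$, and misses that zone otherwise. It contains $w_P$, and no other point of the zone of any terminal.*

*Proof.* The zone of $\gamma$ has diameter less than $\rho(P)$, so $y(P,\gamma)$ is its only point congruent to $Mi(P)$ modulo $\rho(P)$. Modulo $\pi(P,e)$ we have $y(P,\gamma)-Mi(P)\equiv Z_\gamma$, and this vanishes exactly when $e\notin E(P,\gamma)$. The first statement follows.

The congruences defining $w_P$ give $w_P\in A(P,T)$. For any player $P'$ we have $w_{P'}\equiv Mj\pmod{\rho(P)}$, where $j$ is $i(P')$ or $-1$. Thus $w_{P'}+M(i(P)-j)$ is the only point within distance $4WM$ of $w_{P'}$ that is congruent to $Mi(P)$ modulo $\rho(P)$. Since $M>k$, it lies in the zone of $w_{P'}$ only if $j=i(P)$. In that case $P'=P$ and the point is $w_P$. ∎

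### 3.4 Proof of Theorem 1

**From valid claims to a cover.** Let $T_P$ be the set of occurrences claimed by the vertices of $P$. Take the $z-1$ blocks and the $c$ progressions $A(P,T_P)\cap[Mi(P),w_P]$.

No forbidden set is fully claimed, so by Claim 7 these progressions lie in $X$. They cover the terminals and every $y(P,\gamma)$ with $E(P,\gamma)=\emptyset$. Any other point of $X$ inside a zone is the common point, at the link $\delta(e)$, of the two players joined by an occurrence $e$. One of them claims $e$, and its progression covers the point. Hence $X$ is a union of $k$ progressions.

**From a cover to valid claims.** Suppose that $X$ is a union of at most $k$ progressions. We determine their shape in four steps.

*Step 1: the blocks.* Among $k+1$ consecutive integers of a block, two lie in the same progression, whose step is then at most $k$. The $k$ integers on either side of the block are not in $X$, so this progression stays inside the block. Discarding one such progression per block leaves at most $c$ progressions. These cover all points of $X$ inside the zones.

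*Step 2: the anchors.* Consider a progression in $X$ that meets the zone of a station and is not contained in it. It has two consecutive terms, one within distance $WM$ of the centre and one outside the zone. Its step therefore exceeds $3WM$, and it has at most one point in the zone of each station.

There are $W+1>c$ anchors, so the zone of some anchor contains none of the remaining progressions entirely. Its $c$ points then lie in $c$ different progressions. It follows that exactly $c$ progressions remain, that all have step greater than $3WM$, and that each has exactly one point in the zone of every anchor.

Let one of them have step $d$, and let $a\Lambda+Mo_a$ be its point at the anchor $a$, where $o_a\in[0,W-1]$. Then $d$ divides $M(o_{a+1}-2o_a+o_{a-1})$. This number has absolute value less than $2WM<d$, so it is zero. Thus $o_0,\dots,o_W$ is an arithmetic sequence of $W+1$ integers in $[0,W-1]$, and it must be constant.

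We can therefore name the remaining progressions $R_P$, one for each player, so that $R_P$ contains $Mi(P)$ and its step $d_P$ divides $\Lambda$. As $d_P>M$, at least one of $\rho_1,\rho_2$ divides $d_P$.

*Step 3: the terminals.* The terminal $w_P$ lies in some $R_{P'}$. The prime $\bar\rho(P)$ does not divide $d_{P'}$, for otherwise it would divide $M(i(P')+1)$, which is positive and at most $WM$. So $\rho(P)$ divides $d_{P'}$. This gives $Mi(P)\equiv Mi(P')\pmod{\rho(P)}$, and hence $P'=P$.

Every prime factor of $M$ that divides $d_P$ also divides $w_P$, and so is one of the $\pi(P,e)$. Since $\Lambda$ is squarefree, $d_P=d(P,T_P)$ for some $T_P\subseteq E(P)$. Consequently,
$$A(P,T_P)\cap[Mi(P),w_P]\ \subseteq\ R_P\ \subseteq\ A(P,T_P).$$

*Step 4: the claims $T_P$ are valid.* Let the occurrence $e$ join $P$ and $P'$. Their common point at the link $\delta(e)$ belongs to $X$. By Claim 7, only $R_P$ or $R_{P'}$ can cover it, and only if $e\in T_P$ or $e\in T_{P'}$, respectively. So $e$ is claimed.

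Suppose that $T_P$ contains a forbidden set $E(P,\gamma)$, where $\gamma$ is a test. The zone of $\gamma$ lies between $Mi(P)$ and $w_P$, so Claim 7 gives $y(P,\gamma)\in R_P$. This is impossible, because that point is not in $X$. Hence the claims are valid and $\varphi$ is satisfiable.

**Size of the instance.** We have $\log M=O(s^{7/4}\log s)$ and $\max X=O(s\Lambda)$. So $X$ has size $n=2^{O(v^{7/8}\log v)}$ and can be computed within the same asymptotic time bound. The zones occupy less than half of $[0,\max X]$, so $X\subseteq[0,2n]$. As $k=O(\sqrt v)$, an algorithm running in time $2^{o(k^2)}n^{O(1)}$ would decide $\varphi$ in time $2^{o(v)}$. This contradicts ETH. ∎

## 4 Covering by residue classes has exponent 3/2

We now prove the two parts of Theorem 2.

### 4.1 The algorithm

Identify $X$ with its preimage in $\mathbb Z$. The case $k\le1$ is immediate, so let $k\ge2$, and take $R$ and $J$ from Theorem 3. Starting from the empty family, apply the following procedure to a family $\mathcal F$ of residue classes contained in $X$.

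1. Put $Y:=X\setminus\bigcup\mathcal F$. Accept if $Y$ is empty. Otherwise, abandon this branch if $|\mathcal F|=k$.
2. List the first $kR+1$ non-negative elements of the periodic set $Y$.
3. For all listed $x<y$, all $D\in\mathcal D_k$ and all $t\in[1,J]$, put $d:=(y-x)/(Dt)$. If $d$ is an integer dividing $m$ and $x+d\mathbb Z\subseteq X$, recurse on $\mathcal F\cup\{x+d\mathbb Z\}$.

The containment in Step 3 requires $m/d\le n$, so it can be tested in polynomial time. The set $\mathcal D_k$ is enumerated using its description in Section 2. The search tree has depth at most $k$ and degree $2^{O(\sqrt{k\log k})}$, which gives the stated running time.

If the procedure accepts, it has found a cover. Conversely, suppose that $\mathcal F$ is part of a cover by at most $k$ classes, and that $Y\ne\emptyset$. Some class $a+d\mathbb Z$ of this cover contains $R+1$ of the listed points, and this class is not in $\mathcal F$.

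Since $a+d\mathbb Z\subseteq X$, the set $U:=\{u:a+du\in Y\}$ is the complement of a union of at most $k$ residue classes. By Theorem 3, two of the $R+1$ points correspond to elements $u<u''$ of $U$ in the same one of its classes, of modulus $D$ say. Let $u'$ be the next element of $U$ after $u$ in that class. Then $u'\le u''$, so $a+du'$ is listed. Also $u'-u=Dt$ with $t\in[1,J]$. One branch of Step 3 therefore adds $a+d\mathbb Z$ to $\mathcal F$. By induction, the procedure accepts. ∎

### 4.2 The lower bound

For squarefree $m$, the CRT identifies $\mathbb Z_m$ with a product having one coordinate for each prime factor of $m$. Residue classes become *boxes*, in which every coordinate is either fixed or free. We first construct sets $F\subseteq S$ and ask for boxes inside $S$ that cover $S\setminus F$.

**Coordinates.** Let $\varphi$ be a sparse formula with $v$ variables. Apply Lemma 5 with $g=\lceil(v/\log^5v)^{1/3}\rceil$. Number the groups $1,\dots,K$ and the batches $1,\dots,N$, where $N=9g$ and empty batches are allowed. We denote an occurrence by the pair $(i,p)$ of its group and batch.

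Choose $\mu=O(\log v)$ and distinct sets $\operatorname{code}(j)\subseteq[1,\mu]$ of equal size, for $j\in[0,\max(K,N)]$. A point has the following coordinates, which receive the primes $2,3,5,\dots$ in this order.

- An *address* $a\in\mathbb Z_Q$, where $Q$ is the least product of initial primes that is at least $N^2$.
- A *mode*, consisting of one coordinate. Its prime is at least $11$.
- The *data*: coordinates $x_1,\dots,x_N$, and tuples $y_1,\dots,y_N,z_0,\dots,z_N$ of $\mu$ coordinates each.

Fix distinct addresses $\langle p,q\rangle$ for the ordered pairs of distinct $p,q\in[1,N]$.

**The boxes of the groups.** If $(i,p)$ is an occurrence, let $\alpha(i,p)$ be the least index of a group that meets its clause. Otherwise put $\alpha(i,p):=i$. For $i\ne j$, Lemma 5 shows that $\alpha(i,p)=\alpha(j,p)$ exactly when $(i,p)$ and $(j,p)$ are occurrences in the same clause.

If $(i,p)$ is a positive occurrence, let $\beta(i,p)$ be the batch containing the negative occurrence of the same variable. This batch differs from $p$. For the other $p\in[1,N]$ put $\beta(i,p):=0$, and put $\beta(i,0):=i$.

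Let $L_i$ consist of the coordinates $\operatorname{code}(\alpha(i,p))$ of each $y_p$ and the coordinates $\operatorname{code}(\beta(i,p))$ of each $z_p$. The sets $L_i$ are distinct and have equal size. For $T\subseteq[1,N]$, let $B_i(T)$ be the box that fixes to $0$ the coordinates in $L_i$ and the $x_p$ with $p\notin T$, and leaves all other coordinates free.

**The sets $F$ and $S$.** A point belongs to $F$ if one of the following holds.

- Its mode is $0$, and some $z_p$ is non-zero.
- Its mode is $0$, and $(x_p,y_p)$ is non-zero for some $p\in[1,N]$ with $p\neq a$.
- Its mode is $1$, and $a$ is not of the form $\langle p,q\rangle$.
- Its mode is $1$, $a=\langle p,q\rangle$, and either $x_p=0$, or $x_q=0$, or $z_p$ has a zero coordinate outside $\operatorname{code}(q)$.
- Its mode is neither $0$ nor $1$, and some $x_p$ is non-zero.

The set $S$ is the union of $F$, the boxes $B_i(\emptyset)$, and, for each occurrence $(i,p)$, the part of $B_i(\{p\})$ with mode $0$ and address $p$.

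**Lemma 8.** *The formula $\varphi$ is satisfiable if and only if $S\setminus F$ can be covered by at most $K$ boxes contained in $S$.*

*Proof.* Given a satisfying assignment, let $T_i$ be the set of $p$ for which $(i,p)$ is a true occurrence. We first check that a point of $B_i(T_i)\setminus F$ lies in $S$.

- If its mode is neither $0$ nor $1$, all $x_p$ vanish and it lies in $B_i(\emptyset)$.
- If its mode is $0$, then $x_p\ne0$ is possible only for $p=a\in T_i$, so it lies in $S$.
- If its mode is $1$, then $a=\langle p,q\rangle$ with $p,q\in T_i$ and $\operatorname{code}(\beta(i,p))\subseteq\operatorname{code}(q)$. Hence $\beta(i,p)=q$, and two opposite occurrences are both true. This case cannot arise.

Next we check that the boxes $B_i(T_i)$ cover $S\setminus F$. They contain the $B_i(\emptyset)$. Consider a point outside $F$ that lies in $B_i(\{p\})$ and has mode $0$ and address $p$, where $(i,p)$ is an occurrence. All its data coordinates outside $(x_p,y_p)$ vanish. The clause of $(i,p)$ has a true occurrence $(j,p)$, and $\alpha(j,p)=\alpha(i,p)$. The point therefore lies in $B_j(T_j)$.

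Conversely, suppose that a cover is given. Let $c_i$ be the data vector that is $0$ on $L_i$ and on all $x_p$, and $1$ elsewhere. The point with mode $2$, address $0$ and data $c_i$ lies in $S\setminus F$. Let $C_i$ be a box of the cover containing it.

Changing one coordinate in $L_i$ to $1$ takes this point out of $S$, since all $L_j$ have the same size. So $C_i$ fixes every coordinate in $L_i$ to $0$. It then contains no point with data $c_j$ for $j\ne i$. Hence $C_1,\dots,C_K$ are distinct and form the whole cover. The point with mode $3$, address $1$ and data $c_i$ must also lie in $C_i$. Thus the mode and all address coordinates are free in $C_i$. Let $T_i$ be the set of $p$ for which $x_p$ is free in $C_i$; the other $x_p$ are fixed to $0$.

Take a clause and an occurrence $(i,p)$ in it. Consider the point with mode $0$ and address $p$ whose data are $1$ at $x_p$ and at the coordinates of $y_p$ outside $\operatorname{code}(\alpha(i,p))$, and $0$ elsewhere. It lies in $S\setminus F$, and hence in some $C_j$. This forces $p\in T_j$ and $\alpha(j,p)=\alpha(i,p)$. So every clause has an occurrence $(j,p)$ with $p\in T_j$.

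Finally, let $(i,p)$ be a positive occurrence and put $q:=\beta(i,p)$. Suppose that $p,q\in T_i$. Then $C_i$ contains the point with mode $1$ and address $\langle p,q\rangle$ whose data are obtained from $c_i$ by setting $x_p=x_q=1$. That point is not in $S$, a contradiction. The occurrences $(i,p)$ with $p\in T_i$ can therefore all be made true, and doing so satisfies $\varphi$. ∎

**The number of boxes in $F$.** There are $O(N\log v)$ data coordinates, so their primes have sum $\Sigma=O(N^2\log^3v)$. The primes of the address and the mode are $O(\log v)$. Hence $Q=O(N^2\log v)$, and each condition $a\neq p$ defines a union of $f(Q)=O(\log^2v)$ boxes.

It follows that $F$ needs $O(\Sigma\log^2v)$ boxes in mode $0$, at most $Q(\mu+2)$ in mode $1$, and $O(\Sigma\log v)$ in the other modes together. We can thus write $F=F_1\cup\dots\cup F_b$ as a union of $b=O(N^2\log^5v)$ boxes.

**The instance of CRC.** We make the boxes $F_j$ compulsory by a device from Boolean minimization due to Gimpel [7]. Add coordinates $w_1,\dots,w_b$, using the next $b$ primes. Let $\ell_j$ be the box in these coordinates that leaves $w_j$ free and fixes the others to $0$. Define
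$$X:=(S\times\{0\})\ \cup\ \bigcup_{j=1}^b(F_j\times\ell_j),\qquad k:=K+b .$$
A cover as in Lemma 8, together with the boxes $F_j\times\ell_j$, gives a cover of $X$ by at most $k$ boxes.

Conversely, a box inside $X$ that has a point with $w_j\ne0$ is contained in $F_j\times\ell_j$. Any cover of $X$ has such a box for each $j$. These $b$ boxes are distinct and miss $(S\setminus F)\times\{0\}$. Restricting the other boxes to $w=0$ gives a cover of $S\setminus F$ by boxes inside $S$. So $X$ is a union of at most $k$ residue classes exactly when $\varphi$ is satisfiable.

Our choice of $g$ gives $k=O(v^{2/3}\log^{5/3}v)$. Since $k\ge K\ge v/g$, we also have $\log k=\Theta(\log v)$. Therefore $k^{3/2}/\log^{5/2}k=O(v)$. The modulus $m$ is the product of the first $O(v^{2/3}\log^{5/3}v)$ primes, so $m=2^{o(v)}$, and $X$ can be listed in time $2^{o(v)}$. An algorithm for CRC running in time $2^{o(k^{3/2}/\log^{5/2}k)}m^{O(1)}$ would thus contradict ETH. This completes the proof of Theorem 2. ∎
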